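\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Bier}{\mathrm{Bier}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Toric $g$-vectors of lattice spheres]{Bier spheres over multiplexes and the lower bound theorem for lattice spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric $g$-vector, Gorenstein$^*$ lattice, Bier poset, multiplex, lower bound theorem}

\begin{abstract}
We show that the toric $g$-vector of every Bier sphere over a multiplex is the $f$-vector of a simplicial complex. This removes the hypothesis from a theorem of Billera and Nevo and answers their question. We also prove that $g_2\ge 0$ for every Gorenstein$^*$ meet semi-lattice. Consequently, Stanley's conjecture on toric $g$-vectors holds for all lattice spheres of dimension at most four.
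\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a finite poset with a minimum $\hat0$, and let $\hat P$ be obtained by adjoining a maximum $\hat1$. Call $P$ \emph{Gorenstein$^*$} if $\hat P$ is Eulerian and Cohen--Macaulay, and write $g(P)$ for its toric $g$-vector. This paper concerns the following conjecture.

\begin{conjecture}[Stanley {\cite[Conjecture 4.2]{St}}]\label{conj}
The toric $g$-vector of a Gorenstein$^*$ meet semi-lattice is an $M$-sequence, and in particular is nonnegative.
\end{conjecture}

The conjecture holds for simplicial spheres \cite{Ad,PP}, and nonnegativity holds for boundaries of arbitrary polytopes \cite{Karu}. Much less is known for spheres that are neither simplicial nor polytopal. Billera and Nevo \cite{BN} proved that $g(\Bier(M,I))$ is nonnegative when $M$ is the boundary poset of a $d$-dimensional multiplex and the ideal $I$ contains every element of rank at most $\lceil d/2\rceil+1$. They asked whether it is an $M$-sequence for all $I$. We prove more.

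\begin{theorem}\label{thm:bier}
Let $M$ be the boundary poset of a multiplex of dimension $d\ge3$, and let $I$ be any nonempty ideal in $M$. Then $g(\Bier(M,I))$ is the $f$-vector of a simplicial complex. In particular, it is an $M$-sequence.
\end{theorem}

For the simplex this is due to Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ}.

Our second result needs no Bier construction. The first nontrivial inequality in Conjecture \ref{conj} is $g_2\ge0$. It is the lower bound theorem of Barnette \cite{Bar} in the simplicial case, and Kalai \cite{Kal} deduced it for all polytopes from a rigidity theorem of Whiteley \cite{Wh}. That argument needs a convex realization. For nonpolytopal spheres the inequality has been open even in dimension three; see \cite{Zi,BZ}.

\begin{theorem}\label{thm:g2}
Every Gorenstein$^*$ meet semi-lattice $P$ of rank $d\ge4$ satisfies
\[
0\le g_2(P)\le\binom{g_1(P)+1}{2}.
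\]
Hence Conjecture \ref{conj} holds in full in rank at most $5$.
\end{theorem}

We do not prove the whole conjecture: for general $P$, the inequalities $g_k\ge0$ with $k\geq3$ remain open.

Section \ref{sec:prelim} collects background. In Section \ref{sec:bier} we prove Theorem \ref{thm:bier} by a reduction to simplicial spheres. In Section \ref{sec:g2} we prove Theorem \ref{thm:g2}, replacing rigidity by a matching statement that makes sense without coordinates. Section \ref{sec:last} contains a monotonicity inequality and a consequence for $3$-spheres.

\section{Preliminaries}\label{sec:prelim}
\textbf{The $g$-vector.}
Let $P$ be Gorenstein$^*$ of rank $d$, with rank function $r$. Following \cite{St}, put $g(\emptyset,x)=1$ and
\begin{equation}\label{eq:h}
h(P,x)=\sum_{t\in P}x^{r(t)}\,g([\hat0,t),1/x)\,(1-x)^{d-r(t)},
\end{equation}
and let $g(P,x)=\sum g_kx^k$ be the truncation of $(1-x)h(P,x)$ at degree $\lfloor d/2\rfloor$. For a polytope $F$ we write $g(F,x)$ for the $g$-polynomial of its boundary poset. It is multiplicative under joins of polytopes \cite[Observation 2.1]{BN}.

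Elements of rank $j+1$ are called $j$-faces, $f_j$ is their number, and $|T|$ is the number of vertices of a face $T$. For a meet semi-lattice of rank $d\ge4$, reading off the first coefficients in \eqref{eq:h} gives
\begin{equation}\label{eq:g12}
g_1=f_0-d-1,\qquad g_2=E-df_0+\binom{d+1}{2},
\end{equation}
where
\[
E=f_1+\sum_{\dim T=2}(|T|-3).
\]

\textbf{Bier posets.}
For a nonempty ideal $I$ of $P$, the poset $\Bier(P,I)$ consists of the intervals $[s,t]$ of $\hat P$ with $s\in I$ and $t\notin I$, ordered by reverse inclusion. After the minima are deleted, $\Bier(P,I)$ and $P$ have homeomorphic order complexes \cite{BPSZ}.

Suppose that $P$ is the boundary poset of a $d$-polytope $Q$, and let $t^*$ be the face of the polar $Q^*$ dual to $t$. Identifying $[s,t]$ with the face $s*t^*$ of the join $Q*Q^*$ makes $\Bier(P,I)$ the face poset of a polytopal complex homeomorphic to $S^{d-1}$.

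\textbf{Multiplexes.}
For $n\ge d\geq 3$, the multiplex $M^{d,n}$ is the $d$-polytope with vertices $v_0,\dots,v_n$ and facets
\[
F_j=\conv(v_{j-d+1},\dots,v_{j-1},v_{j+1},\dots,v_{j+d-1}),\qquad 0\le j\le n,
\]
where $v_i=v_0$ for $i<0$ and $v_i=v_n$ for $i>n$.

\begin{theorem}[\cite{Bis,BBS}]\label{thm:mult}
The multiplex $M^{d,n}$ is self-dual, and each nonempty face $F$ satisfies $g(F,x)=1+(|F|-\dim F-1)x$. For $0\le i<n-d$, the segments $[v_i,v_{i+d+1}]$ and $[v_{i+1},v_{i+d}]$ are the diagonals of a quadrilateral $2$-face.
\end{theorem}

\textbf{Face rings.}
Part (a) below is the algebraic $g$-theorem for spheres. Part (b) is established in the proof of the main theorem of \cite{CCV}.

\begin{theorem}\label{thm:alg}
(a) {\rm(\cite{Ad,PP}; see also \cite{KX})} For a simplicial $(d-1)$-sphere $\Delta$ there is an infinite field $K$ such that the quotient of $K[\Delta]$ by $d+1$ generic linear forms has Hilbert series $g(\Delta,x)$.

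(b) {\rm(\cite{CCV})} Over an infinite field, an ideal of height $m$ generated by quadratic monomials contains a regular sequence of $m$ products of two linear forms.

(c) {\rm(\cite{Ab})} If a homogeneous ideal of $K[y_1,\dots,y_m]$ contains a regular sequence of $m$ products of two linear forms, then it has the Hilbert function of a homogeneous ideal containing $y_1^2,\dots,y_m^2$.
\end{theorem}

\textbf{Rigidity.}
We use rigidity only in dimension three.

\begin{theorem}[Alexandrov \cite{Al}; see also \cite{Wh}]\label{thm:alex}
Assign a vector $u_z\in\mathbb R^3$ to each vertex $z$ of a $3$-polytope in $\mathbb R^3$, so that $\langle u_z-u_{z'},z-z'\rangle=0$ whenever $z,z'$ lie on a common $2$-face. Then there are $\omega,c\in\mathbb R^3$ with $u_z=\omega\times z+c$ for all $z$.
\end{theorem}

\section{The $g$-vector of $\Bier(M,I)$}\label{sec:bier}
Let $\mathcal T$ be a triangulation of a polytope without new vertices, and let $\mathcal T_F$ be its restriction to a face $F$. Call $\mathcal T$ \emph{shallow} if $h(\mathcal T_F,x)=g(F,x)$ for every $F$. The notion, and its use for computing toric $h$-vectors, come from Bayer \cite{Bay1}; we take this numerical property as the definition. A simplicial complex is \emph{flag} if every clique of its graph is a face.

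The triangulation in the next lemma is also due to Bayer \cite{Bay2}. We verify the properties that we need.

\begin{lemma}\label{lem:tri}
The simplices $T_i=\conv(v_i,\dots,v_{i+d})$, $0\le i\le n-d$, form a shallow flag triangulation $\mathcal T$ of $M^{d,n}$.
\end{lemma}
\begin{proof}
For $i<j<i+d$, the facet $F_j$ contains all of $v_i,\dots,v_{i+d}$ except $v_j$. So $T_i$ is a $d$-simplex, and its facet opposite $v_j$ lies in the boundary of $M^{d,n}$. The remaining facets of the $T_i$ are $F_0$, $F_n$, and the common facets of $T_i$ and $T_{i+1}$. By the crossing diagonals in Theorem \ref{thm:mult}, $T_i$ and $T_{i+1}$ lie on opposite sides of their common facet. Points near $v_0$ are covered by $T_0$ only. These conditions characterize a triangulation \cite[Section 4.5]{DRS}. Its faces are the vertex sets whose indices pairwise differ by at most $d$, so it is flag.

Let $F$ be a face of dimension $e\ge1$, with its vertices in the induced order. The maximal faces of $\mathcal T_F$ are runs of consecutive vertices of $F$. Since $\mathcal T_F$ is pure and strongly connected and uses all vertices of $F$, they are precisely the $|F|-e$ runs of length $e+1$. Shelling them in order gives $h(\mathcal T_F,x)=1+(|F|-e-1)x=g(F,x)$.
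\end{proof}

\begin{proposition}\label{prop:shallow}
Let $P$ be the boundary poset of a $d$-polytope $Q$, and suppose that $Q$ and $Q^*$ have shallow triangulations $\mathcal T$ and $\mathcal T'$. Then $g(\Bier(P,I))$ is an $M$-sequence for every nonempty ideal $I$. If $\mathcal T$ and $\mathcal T'$ are flag, it is the $f$-vector of a simplicial complex.
\end{proposition}
\begin{proof}
Triangulate each cell $C=s*t^*$ of $\Bier(P,I)$ by $\Delta_C=\mathcal T_s*\mathcal T'_{t^*}$. These triangulations fit together to a simplicial $(d-1)$-sphere $\Delta$. Multiplicativity under joins gives $h(\Delta_C,x)=g(C,x)$. By the Dehn--Sommerville relations for balls,
\[
\sum_{\sigma\text{ interior to }\Delta_C}x^{|\sigma|}(1-x)^{r(C)-|\sigma|}=x^{r(C)}h(\Delta_C,1/x).
\]
Multiply by $(1-x)^{d-r(C)}$, sum over $C$, and compare with \eqref{eq:h}. This gives $h(\Delta,x)=h(\Bier(P,I),x)$. The first claim now follows from Theorem \ref{thm:alg}(a).

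Suppose that $\mathcal T$ and $\mathcal T'$ are flag. A clique in the graph of $\Delta$ is a union $\sigma\cup\sigma'$ with $\sigma\in\mathcal T$ and $\sigma'\in\mathcal T'$. Let $s$ and $t^*$ be the smallest faces of $Q$ and $Q^*$ containing $\sigma$ and $\sigma'$. Every vertex in $\sigma$ lies on every facet of $Q$ represented in $\sigma'$, so $s\le t$. Therefore
\[
|\sigma|+|\sigma'|\le r(s)+(d+1-r(t))\le d+1 .
\]
Thus the ideal generated by the nonedges of $\Delta$ has height at least $m=f_0(\Delta)-d-1$. By Theorem \ref{thm:alg}(b), it contains a regular sequence $q_1,\dots,q_m$ of products of two linear forms.

Generic linear forms $\theta_1,\dots,\theta_{d+1}$ complete the $q_i$ to a system of parameters of the polynomial ring, and also satisfy Theorem \ref{thm:alg}(a). So $K[\Delta]/(\theta_1,\dots,\theta_{d+1})$ is a quotient of $K[y_1,\dots,y_m]$ to which Theorem \ref{thm:alg}(c) applies. Passing to an initial ideal, we obtain a monomial ideal containing all $y_i^2$ whose quotient has Hilbert series $g(\Delta,x)$. The monomials outside this ideal form the required simplicial complex.
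\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bier}]
By self-duality, Lemma \ref{lem:tri} applies both to the multiplex and to its polar. Now use Proposition \ref{prop:shallow}.
\end{proof}

\section{The lower bound for $g_2$}\label{sec:g2}
Call a finite graded lattice $L$ \emph{normal} if
\begin{itemize}
\item every interval of rank $2$ has four elements;
\item every interval of rank at least $3$ has connected proper part;
\item every interval of rank $4$ is the face lattice of a $3$-polytope.
\end{itemize}
Intervals of normal lattices are normal. If $P$ is a Gorenstein$^*$ meet semi-lattice, then $\hat P$ is normal. Indeed, an interval of rank $4$ describes a regular cell decomposition of $S^2$ with the intersection property, so Steinitz's theorem applies.

We use the language of polytopes. Elements of $L$ are faces, $d=r(\hat1)-1$ is the dimension of $L$, and coatoms are facets. We identify a face $F$ with $[\hat0,F]$ and write $L/F=[F,\hat1]$.

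By the first condition, every interval is atomic and coatomic. In particular, an interval of rank $k$ has at least $k$ atoms, and every face of dimension at most $d-2$ lies in at least two facets. By the second condition, $2$-faces are polygons and the graph of $L$ is connected.

Define $E(L)$, $g_1(L)$ and $g_2(L)$ by the formulas in \eqref{eq:g12}, counting $\hat1$ as a face. Then $g_1(L)\ge0$, and $g_2(L)=0$ for $d\le3$.

For a polytope, rigidity says that the degrees of freedom of the vertices are controlled by the edges and by $|T|-3$ further constraints for each $2$-face $T$. The following definition keeps only the combinatorial content of that statement.

\begin{definition}
Let $L$ be normal of dimension $d\ge3$. A \emph{request} consists of disjoint sets of vertices $X,Y$ and a facet $F_y\ge y$ for each $y\in Y$. It is \emph{rooted} at a vertex $w$ if
\[
x\vee w=\hat1\ \ (x\in X),\qquad y\vee w\in\{F_y,\hat1\}\ \ (y\in Y).
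\]
In a \emph{selection}, each vertex \emph{picks} a set of edges containing it, and each edge picked by both its ends is \emph{charged} to a $2$-face containing it. A $2$-face $T$ may receive at most $|T|-3$ charges. The selection \emph{meets} the request if each $x\in X$ picks at least $d$ edges and each $y\in Y$ picks an edge not contained in $F_y$.
\end{definition}

A selection \emph{uses} the edges that are picked and the $2$-faces that are charged. Selections using disjoint sets of faces can be combined into one. Unless stated otherwise we discard superfluous picks, so that only vertices in $X\cup Y$ pick edges, and each $y\in Y$ picks at most one edge, which is not in $F_y$.

Call a face $c$ \emph{remote} from $w$ if $c\vee w=\hat1$. For a request rooted at $w$, all the faces used are then remote from $w$. Note also that neither $w$ nor a neighbor of $w$ belongs to $X\cup Y$.

\begin{proposition}\label{prop:select}
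In a normal lattice of dimension $d\ge3$, every rooted request is met by some selection.
\end{proposition}

The proof is by induction on $d$. We need the case $d=3$ in a stronger form.

\begin{lemma}\label{lem:three}
Let $w$ be a vertex of degree $p$ in a $3$-polytope, and consider a request rooted at $w$. Let $\mathcal S$ be a set of at most $p-3$ of the $2$-faces containing $w$. Then some selection, using only faces remote from $w$, meets the request and in addition provides for each $T\in\mathcal S$ its own \emph{spare}, of one of two kinds:
\begin{itemize}
\item[(a)] one more pick, made by a vertex of $T$ other than $w$; or
\item[(b)] room for one more charge on a remote $2$-face sharing an edge with $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Place $w$ at the origin. Choose a unit normal $\nu_T$ for each $2$-face $T$ and a direction vector $\vec e$ for each edge $e$. We set up a homogeneous linear system whose unknowns are
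\begin{itemize}
\item the three coordinates of a vector $u_x$, for $x\in X$;
\item a scalar $\alpha_y$, for $y\in Y$;
\item a scalar $\sigma_T$, for $T\in\mathcal S$;
\item a scalar $\tau_e$, for each remote edge $e$.
\end{itemize}
Put $\alpha_z=0$ for $z\notin Y$, and $\sigma_T=0$ for the other $2$-faces containing $w$.

Define $u_z$ for the vertices $z\notin X$ as follows. Put $u_w=0$. If $z$ is a neighbor of $w$, let $u_z$ be the unique vector whose orthogonal projection to the plane of $T$ is $\sigma_T\,\nu_T\times z$ for both $2$-faces $T$ containing the edge $wz$. It exists because both prescribed projections are orthogonal to $z$, which spans the intersection of the two planes. If $z\vee w$ is a $2$-face $T$, put $u_z=\sigma_T\,\nu_T\times z+\alpha_z\nu_T$. If $z$ is remote, put $u_z=\alpha_z\nu_{F_z}$ for $z\in Y$, and $u_z=0$ otherwise.

On each $2$-face $T$ containing $w$, the projection of $u$ to the plane of $T$ is thus the infinitesimal rotation $z\mapsto\sigma_T\,\nu_T\times z$. For an edge $e$ of such a $T$ with $w\notin e$, put $\tau_e=\langle u_z,\vec e\,\rangle$, where $z$ is either end of $e$. This is a multiple of $\sigma_T$ and does not depend on the end.

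There are two families of equations.
\begin{itemize}
\item For each remote edge $e$ and each end $z$ of $e$, the equation $(z,e)$ is $\langle u_z,\vec e\,\rangle=\tau_e$.
\item For each remote $2$-face $T$, the components along its edges of the infinitesimal rigid motions of its plane form a $3$-dimensional subspace of $\mathbb R^{|T|}$. Take $|T|-3$ equations saying that $(\tau_e)_{e\le T}$ lies in this subspace.
\end{itemize}

Consider a solution. At a vertex of a polygon, a vector in its plane is determined by its components along the two incident edges. So on every $2$-face, $u$ projects to an infinitesimal rigid motion of the plane. By Theorem \ref{thm:alex} and $u_w=0$, we have $u_z=\omega\times z$ for some $\omega$. Hence $\sigma_T=\langle\omega,\nu_T\rangle$ for all $T$ containing $w$. At least three of these numbers vanish. Any three facet normals at $w$ are linearly independent, as they span three extreme rays of a pointed $3$-dimensional cone. Therefore $\omega=0$, and all unknowns vanish.

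The system thus has a nonzero maximal minor. A nonzero term in its expansion matches the unknowns to distinct equations in which they occur. Let $z$ pick $e$ whenever the equation $(z,e)$ is matched to an unknown other than $\tau_e$.

The coordinates of $u_x$ give three picks by $x$. The unknown $\alpha_y$ gives a pick by $y$ of an edge $e$ with $\langle\nu_{F_y},\vec e\,\rangle\ne0$, so $e\not\le F_y$. If $e$ is picked by both ends, then $\tau_e$ is matched to an equation of a $2$-face containing $e$, and we charge $e$ to that face. Finally, $\sigma_T$ occurs only in equations $(z,e)$ with $z$ a vertex of $T$ other than $w$, and in the equations of remote $2$-faces sharing an edge with $T$. So it supplies a spare of kind (a) or (b).
\end{proof}

Next we serve the vertices in the star of a single vertex.

\begin{lemma}\label{lem:star}
Let $L$ be normal of dimension $d\ge4$, and assume Proposition \ref{prop:select} in dimensions $3,\dots,d-1$. Let $w,w'$ be adjacent vertices, and let $(X,Y)$ be a request rooted at $w'$. Then there is a selection, using no face remote from $w$, in which
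\begin{itemize}
\item[(i)] each $x\in X$ picks at least $d$ edges if $\dim(x\vee w)\le d-2$, and at least $d-1$ edges if $x\vee w$ is a facet;
\item[(ii)] each $y\in Y$ with $y\vee w\notin\{F_y,\hat1\}$ picks an edge not in $F_y$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $w\notin X\cup Y$. We sort edges and $2$-faces $c$ according to the face $c\vee w$.

\emph{Step 1: neighbors of $w$.}
The vertices, edges and $2$-faces of $L/w$ are the edges, $2$-faces and $3$-faces of $L$ containing $w$. In $L/w$ consider the request
\[
X'=\{wz: z\in X\},\qquad Y'=\{wz: z\in Y,\ w\le F_z\},
\]
where $z$ runs over neighbors of $w$ and $wz\in Y'$ is assigned the facet $F_z$. It is rooted at $ww'$, so some selection meets it.

Whenever $wz$ picks a $2$-face $T$ in that selection, let $z$ pick the edge $e$ of $T$ at $z$ other than $wz$. Since $e\vee w=T$, different $T$ give different edges. If $wz\in Y'$, then $T\not\le F_z$ and $w\le F_z$, so $e\not\le F_z$. In addition, let $z$ pick $wz$ if $z\in X$, or if $z\in Y$ and $w\not\le F_z$. Now (i) and (ii) hold for the neighbors of $w$.

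\emph{Step 2: $2$-faces containing $w$.}
Let $T$ be such a face. The edges $e$ with $e\vee w=T$ form the path $T-w$, which has $|T|-2$ edges. Let each inner vertex of this path that lies in $X$ pick both its edges in $T$. Let each inner vertex $y\in Y$ with $T\not\le F_y$ pick one of its two edges in $T$ that is not in $F_y$. This is possible because their join is $T$.

If some edge of the path is not picked twice, charge all twice-picked edges of the path to $T$. Otherwise call $T$ \emph{overloaded}, and postpone its charges.

If $T$ is overloaded, then all inner vertices of the path lie in $X$, and $T$ was picked by both its ends in $L/w$. So it was charged there to a $3$-face $G$. Let $\mathcal S_G$ be the set of overloaded faces charged to $G$. Then $|\mathcal S_G|\le p_G-3$, where $p_G$ is the degree of $w$ in $G$.

\emph{Step 3: larger faces containing $w$.}
For each $G\ge w$ with $3\le\dim G\le d-1$, define a request in $G$, rooted at $w$, as follows. Let $X_G=\{x\in X:x\vee w=G\}$, and let $Y_G$ consist of
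\begin{itemize}
\item the $y\in Y$ with $y\vee w=G\not\le F_y$, each assigned a facet of $G$ containing $F_y\wedge G$;
\item the $x\in X$ such that $x\vee w$ is a facet of $G$, each assigned $x\vee w$;
\item the $y\in Y$ such that $y\vee w$ is a facet of $G$, $y\vee w\le F_y$ and $G\not\le F_y$, each assigned $y\vee w$.
\end{itemize}
Meet this request by the induction hypothesis if $\dim G\ge4$, and by Lemma \ref{lem:three} with $\mathcal S=\mathcal S_G$ if $\dim G=3$. The faces $c$ used for $G$ satisfy $c\vee w=G$. So these selections do not interfere with one another or with Steps 1 and 2. The edge picked for a vertex $y\in Y\cap Y_G$ is not in $F_y$, because the facet assigned to $y$ contains $F_y\wedge G$.

Let $z\in X\cup Y$ be a nonneighbor of $w$ with $G=z\vee w\ne\hat1$, and put $m=\dim G$. If $z\in X$, it has picked $m$ edges in $G$, and one more for each face other than $\hat1$ that covers $G$. There are at least $d-m$ such faces when $m\le d-2$. This gives (i).

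If $z\in Y$ and $G\not\le F_z$, it has picked a suitable edge in $G$. If $z\in Y$ and $G<F_z$, then by atomicity of $L/G$ some face covering $G$ is not contained in $F_z$. That face is not $\hat1$, and $z$ has picked a suitable edge in it. This gives (ii).

\emph{Step 4: overloaded faces.}
Let $T\in\mathcal S_G$. If its spare is of kind (b), charge the shared edge to the $2$-face providing the spare. Charge the other $|T|-3$ edges of $T-w$ to $T$.

If its spare is of kind (a), a pick of an edge $e$ by $z$, let $z$ keep $e$ and give up one of its picks on the path $T-w$. Only $|T|-3$ edges of the path are now picked twice, and we charge them to $T$. The number of picks by $z$ is unchanged, which suffices if $z\in X$. If $z\in Y$, then $z$ is an end of the path, so $w\le F_z$ and $T\not\le F_z$. Since $e\vee w=G\ge T$, we have $e\not\le F_z$. Thus (i) and (ii) are preserved, and we have a valid selection.
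\end{proof}

We now add vertex stars one at a time, as in the proofs of the lower bound theorem in \cite{Bar,Kal}.

\begin{proof}[Proof of Proposition \ref{prop:select}]
The case $d=3$ is Lemma \ref{lem:three}. Let $d\ge4$, and let $(X,Y)$ be rooted at $w_0$. Order all the vertices as $w_0,w_1,\dots$ so that each $w_i$ with $i\ge1$ has an earlier neighbor. Let $\mathcal F_i$ be the set of facets containing at least one of $w_0,\dots,w_i$.

For $i\ge1$, let $X_i$ be the set of $x\in X$ lying in no facet of $\mathcal F_{i-1}$. Let $Y_i$ consist of
\begin{itemize}
\item the $x\in X$ lying in exactly one facet of $\mathcal F_{i-1}$, each assigned that facet;
\item the $y\in Y$ lying in no facet of $\mathcal F_{i-1}\setminus\{F_y\}$, each assigned $F_y$.
\end{itemize}
By coatomicity, this request is rooted at each of $w_0,\dots,w_{i-1}$. Apply Lemma \ref{lem:star} to it with $w=w_i$, and discard superfluous picks. Every face used lies in a facet of $\mathcal F_i$ and in no facet of $\mathcal F_{i-1}$. So the selections for different $i$ use disjoint sets of faces, and we combine them.

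Let $x\in X$, and let $i$ be least such that $x$ lies in a facet of $\mathcal F_i$. Then $i\ge1$, $x\in X_i$ and $x\vee w_i\ne\hat1$. At stage $i$ the vertex $x$ picks at least $d$ edges, unless $x\vee w_i$ is a facet $F$, in which case it picks at least $d-1$. In that case let $j>i$ be least such that $x$ lies in a second facet of $\mathcal F_j$. Then $x\in Y_j$, with assigned facet $F$, and $x\vee w_j\notin\{F,\hat1\}$. So $x$ picks one more edge at stage $j$.

Similarly, $y\in Y$ picks an edge outside $F_y$ at the first stage $j$ at which it lies in a facet of $\mathcal F_j\setminus\{F_y\}$. Here $j\ge1$, since the request is rooted at $w_0$.
\end{proof}

It remains to count. The following decomposition is modeled on the relative $g$-polynomials of Braden and MacPherson \cite{BM}.

\begin{lemma}\label{lem:count}
Let $w$ be a vertex of a normal lattice $L$, and let $Z$ be the set of vertices other than $w$ and its neighbors. Then
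\begin{equation}\label{eq:dec}
g_2(L)=g_2(L/w)+\sum_{z\in Z}g_1\bigl(L/(z\vee w)\bigr)+\sum_{G\ge w,\ \dim G\ge4}\varepsilon_G,
\end{equation}
where each $\varepsilon_G$ is nonnegative and depends only on $[\hat0,G]$ and $w$.
\end{lemma}
\begin{proof}
For $G>w$, let $E_G$ be the number of edges $e$ with $e\vee w=G$, plus the sum of $|T|-3$ over the $2$-faces $T$ with $T\vee w=G$. Let $a_G$ be the number of $z\in Z$ with $z\vee w=G$, and let $b_G$ be the number of $z\in Z$ for which $z\vee w$ is a facet of $G$. Put
\[
\varepsilon_G=E_G-a_G\dim G-b_G .
\]
If $\dim G\ge4$, apply Proposition \ref{prop:select} in $G$, with these $a_G$ vertices as $X$ and these $b_G$ vertices as $Y$, taking $F_y=y\vee w$. There are at least $a_G\dim G+b_G$ picks. Their number equals the number of picked edges plus the number of charges, which is at most $E_G$. Hence $\varepsilon_G\ge0$.

If $\dim G$ is $1$ or $2$, then $\varepsilon_G=1$. If $\dim G=3$, let $p_G$ be the degree of $w$ in $G$. Euler's formula $E(G)=3|G|-6$ reads
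\[
2p_G+2b_G+E_G=3(1+p_G+a_G+b_G)-6,
\]
so $\varepsilon_G=p_G-3$. Thus the $\varepsilon_G$ with $\dim G\le3$ add up to $p+E(L/w)$, where $p$ is the degree of $w$ in $L$.

A vertex $z\in Z$ contributes to $\sum_G(a_G\dim G+b_G)$ the amount
\[
\dim(z\vee w)+f_0\bigl(L/(z\vee w)\bigr)=d+g_1\bigl(L/(z\vee w)\bigr).
\]
Summing $E_G$ over all $G>w$ therefore gives
\[
E(L)=p+E(L/w)+d|Z|+\sum_{z\in Z}g_1\bigl(L/(z\vee w)\bigr)+\sum_{\dim G\ge4}\varepsilon_G .
\]
Since $f_0(L)=1+p+|Z|$ and $f_0(L/w)=p$, this is \eqref{eq:dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g2}]
By Lemma \ref{lem:count}, $g_2(L)\ge g_2(L/w)$ for every normal lattice $L$. By induction on the dimension, $g_2(L)\ge0$. Take $L=\hat P$.

Each $2$-face $T$ is the join of at least $|T|-3$ pairs of nonadjacent vertices. So $E\le\binom{f_0}{2}$, and \eqref{eq:g12} gives $g_2\le\binom{f_0-d}{2}=\binom{g_1+1}{2}$. In rank at most $5$ the $g$-vector has no entries beyond $g_2$, and $g_1\geq 0$. Hence it is an $M$-sequence.
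\end{proof}

\section{Concluding remarks}\label{sec:last}
Kalai's monotonicity inequality, proved for rational polytopes in \cite{BM}, holds in degree two without any realizability assumption.

\begin{proposition}
For every face $F$ of a normal lattice $L$,
\[
g_2(L)\ge g_2(F)+g_1(F)\,g_1(L/F)+g_2(L/F).
\]
\end{proposition}
\begin{proof}
We use induction on $\dim F$, the case $F=\hat0$ being trivial. Choose a vertex $w\le F$, and subtract \eqref{eq:dec} for $F$ from \eqref{eq:dec} for $L$. With $Z_F=\{z\in Z:z\le F\}$, this gives
\begin{align*}
g_2(L)-g_2(F)\ge{}& g_2(L/w)-g_2(F/w)\\
&+\sum_{z\in Z_F}\Bigl(g_1\bigl(L/(z\vee w)\bigr)-g_1\bigl(F/(z\vee w)\bigr)\Bigr).
\end{align*}
By induction, the first difference on the right is at least $g_1(F/w)g_1(L/F)+g_2(L/F)$. For $G\le F$, each face covering $F$ is the join of $F$ with an atom of $L/G$ not below $F$. So each term of the sum is at least $g_1(L/F)$. Finally, $g_1(F)=g_1(F/w)+|Z_F|$.
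\end{proof}

Next, consider a regular cell decomposition of $S^3$ with the intersection property, and let $f_{02}$ count the incidences between vertices and $2$-faces. Theorem \ref{thm:g2} says that
\[
f_{02}-3f_2+f_1-4f_0+10\ge0 .
\]
Planarity of the vertex figures gives $f_{02}\le6f_1-6f_0$. With Euler's relation we obtain
\[
2(f_1+f_2-20)\ge5(f_0+f_3-10).
\]
That is, every such sphere other than the boundary of the simplex has fatness at least $5/2$. This answers a question of Ziegler \cite{Zi}, who observed that it was the one inequality missing from a complete linear description of the cone of $f$-vectors of these spheres.

The only geometric input in Section \ref{sec:g2} comes from intervals of rank $4$, which are polytopal by Steinitz's theorem. For $g_3$ the same role would fall to intervals of rank $6$, which need not be polytopal. The inequality $g_3(P)\ge0$ for $P$ of rank $6$ is the first case of Conjecture \ref{conj} that we leave open.

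\end{document}
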